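\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{Minimum Dilation Stars from Two Points per Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation of a star measures how much longer it can be to travel
between two leaves through the center than to travel directly.
Eppstein and Wortman showed that, for $n$ leaves in fixed dimension, a
center of minimum dilation can be found in $O(n\log n)$ expected time.
We give a short proof.  Keeping two points from each cluster of a
well-separated pair decomposition yields $O(n)$ pairs of leaves that
determine the dilation exactly, wherever the center is placed.  An
optimal center is then the solution of one explicit convex program of
linear size.  The same pairs give the two other bounds of Eppstein and
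Wortman: deterministic $O(n\log n)$ time to evaluate a star, and
$O(n\,2^{\alpha(n)}\log^2 n)$ expected time to choose the best input
point as the center in the plane.
\end{abstract}

\noindent\textbf{Keywords:} dilation, stretch factor, facility
location, well-separated pair decomposition, quasiconvex programming

\section{Introduction}

Joining a point $c$, the \emph{center}, by a straight edge to each
point of a set $V$ of \emph{leaves} produces a \emph{star}.  Its
\emph{dilation} is the largest factor by which the route between two
vertices exceeds their Euclidean distance.  Given $n\ge2$ distinct
points $V\subset\R^d$, with $d$ fixed, we want a center that makes
this factor as small as possible.  This is a facility location
problem, in which a hub is judged by the worst detour it imposes.  In
the \emph{unconstrained} version the center ranges over $\R^d$, and in
the \emph{constrained} version it ranges over $V$.

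Eppstein and Wortman~\cite{EW} solved the unconstrained version in
$O(n\log n)$ expected time.  They also evaluated a given star in
$O(n\log n)$ time, and solved the planar constrained version in
$O(n\,2^{\alpha(n)}\log^2 n)$ expected time, where $\alpha$ is the
inverse Ackermann function.  We reprove all three results from one
observation: if a leaf lies opposite the longest side of a triangle of
nearby leaves, its pairs with distant leaves can be ignored, whatever
the center.  Among any three points of a tight cluster, one can
therefore be dropped.  This leaves two points per cluster and $O(n)$
pairs in total.  To evaluate a star we scan these pairs, to find the
unconstrained center we pass them to a standard linear-time solver,
and to find the constrained center we intersect the ellipses they
define.

The proof in~\cite{EW} treats high and low dilation separately.  The
first case uses a packing argument and Vaidya's nearest neighbor
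algorithm~\cite{Vaidya}; the second uses another packing argument, in
annuli around the center.  The resulting candidate pairs depend on the
center, so the optimization is carried out implicitly, by Chan's
randomized technique~\cite{Chan}.  Our proof needs no case
distinction, no annuli, and no implicit optimization.  The existence
of $O(n)$ pairs valid for all centers is not itself new: Augustine,
Eppstein, and Wortman~\cite{AEW} state it and attribute it
to~\cite{EW}.  However, the argument for it in Section~4 of the
conference version of~\cite{EW} begins, in the low dilation case, by
computing the optimal center.  We obtain the pairs directly, so we can
use them to find that center.  The formulation as a quasiconvex
program, and the random elimination and envelopes of
Section~\ref{sec:constrained}, are taken from~\cite{EW}.

The idea of applying well-separated pair decompositions~\cite{CK} to
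dilation is due to Narasimhan and Smid~\cite{NS}.  They test one pair
of points for each pair of clusters, and so approximate the dilation
of paths, cycles, and trees.  Our contribution is that, for stars, two
suitably chosen points per cluster make the answer exact.  Exact
algorithms for polygonal curves, and for trees and cycles in the
plane, appear in~\cite{AKKS,LMS}.

We quote three general tools (Lemmas~\ref{lem:wspd}, \ref{lem:qcp},
and~\ref{lem:envelope}), none of which concerns dilation, and prove
everything else.  As in~\cite{EW}, we count arithmetic operations on
real numbers, and algebraic problems of constant size are taken to be
solvable exactly in constant time.

\section{The evaluation problem}
\label{sec:evaluation}

Write $|ab|$ for the distance between points $a$ and $b$.  For $a\ne b$
and any center $c\in\R^d$, put
\[
  \Delta_c(a,b)=\frac{|ac|+|cb|}{|ab|}\ge 1,
  \qquad
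  \Delta_c=\max_{a,b\in V,\ a\ne b}\Delta_c(a,b).
\]
Then $\Delta_c$ is the dilation of the star with center $c$ and leaves
$V$.  If $c\in V$, the pairs containing $c$ have value $1$, so
$\Delta_c$ is also the dilation of the star with leaves
$V\setminus\{c\}$.  Our task in this section is to compute $\Delta_c$
without examining every pair.

\subsection{Discarding a point}

The following lemma contains all the geometry that we need.  Its
hypothesis does not involve the center.

\begin{lemma}\label{lem:triangle}
Let $a,b,u,v\in\R^d$ be distinct points with
$\max(|bu|,|bv|)\le|uv|\le|ab|/16$.  Then for every $c\in\R^d$,
\[
  \Delta_c(a,b)\le\max\bigl(\Delta_c(b,u),\,\Delta_c(b,v)\bigr).
\]
\end{lemma}

\begin{proof}
Take $b$ as the origin, and let $\hat u$ and $\hat v$ be the unit
vectors pointing to $u$ and $v$.  Since $uv$ is a longest side of the
(possibly degenerate) triangle $buv$, the angle at $b$ is at least
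$60^\circ$, so $\|\hat u+\hat v\|\le\sqrt3<\frac74$.  Hence
$\hat u\cdot c+\hat v\cdot c\le\frac74|bc|$, and by symmetry we may
assume that $\hat u\cdot c\le\frac78|bc|$.  Then
$|cu|\ge\hat u\cdot(u-c)\ge|bu|-\frac78|bc|$, and
\[
  \Delta_c(b,u)\ \ge\ 1+\frac{|bc|}{8\,|bu|}
  \ \ge\ 1+\frac{2\,|bc|}{|ab|}\ \ge\ \Delta_c(a,b).
\]
The second step uses $|bu|\le|ab|/16$, and the third uses
$|ac|\le|ab|+|bc|$.
\end{proof}

\subsection{The candidate pairs}

We use the well-separated pair decomposition with separation
parameter $32$.  Here a node of a tree is identified with the set, or
\emph{cluster}, of points stored in its subtree.

\begin{lemma}[Callahan and Kosaraju~\cite{CK}]\label{lem:wspd}
For fixed $d$, one can construct in deterministic $O(n\log n)$ time a
rooted binary tree with $2n-1$ nodes whose leaves are the points of
$V$, together with a list of $O(n)$ pairs $\{A,B\}$ of disjoint nodes,
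such that:
\begin{enumerate}
\item for any distinct $a,b\in V$, exactly one listed pair $\{A,B\}$
  has $a\in A$ and $b\in B$;
\item if $\{A,B\}$ is listed, $a\in A$, and $b\in B$, then $A$ and $B$
  both have diameter at most $|ab|/16$.
\end{enumerate}
\end{lemma}

Working up the tree, give each node at most two
\emph{representatives}.  A single point represents itself.  At an
internal node, pool the representatives of the two children, keep two
of these points that are farthest apart, and discard the rest.  Let
\[
  E=\bigl\{\{a,b\} : a \text{ represents } A,\ b \text{ represents } B,
  \text{ and } \{A,B\} \text{ is listed}\bigr\}.
\]
Each pool has at most four points, and each listed pair contributes at
most four members to $E$.  Thus $|E|=O(n)$, and the whole construction
takes $O(n\log n)$ time.

\begin{lemma}\label{lem:pairs}
For every $c\in\R^d$, we have
$\Delta_c=\max_{\{a,b\}\in E}\Delta_c(a,b)$.
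\end{lemma}

\begin{proof}
Among the pairs of points of $V$ that attain $\Delta_c$, let $\{a,b\}$
be a shortest one, and let $\{A,B\}$ be the listed pair with $a\in A$
and $b\in B$.  If $\{a,b\}\notin E$, we may assume by symmetry that
$b$ does not represent $B$.  Then $b$ was discarded, at $B$ or at one
of its descendants, in favor of two points $u,v\in B$.  These were
farthest apart in a pool containing $b$, so
$\max(|bu|,|bv|)\le|uv|$.  Also $|uv|\le|ab|/16$ by
Lemma~\ref{lem:wspd}.  By Lemma~\ref{lem:triangle}, one of $\{b,u\}$
and $\{b,v\}$ attains $\Delta_c$.  Both are shorter than $\{a,b\}$, a
contradiction.
\end{proof}

\subsection{The evaluation algorithm}

\begin{theorem}\label{thm:evaluation}
For fixed $d$, the dilation of a star with $n$ leaves in $\R^d$ can be
computed in deterministic $O(n\log n)$ time.  Each further center for
the same leaves can be evaluated in $O(n)$ time.
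\end{theorem}

\begin{proof}
Construct $E$ once.  For a center $c$, return the largest value of
$\Delta_c(a,b)$ over $E$, which equals $\Delta_c$ by
Lemma~\ref{lem:pairs}.
\end{proof}

\section{The unconstrained optimization problem}
\label{sec:unconstrained}

Next we minimize $\Delta_c$ over all $c\in\R^d$.  A function is
\emph{quasiconvex} if each of its sublevel sets $\{x:f(x)\le\lambda\}$
is convex.  Minimizing the maximum of finitely many such functions is
an LP-type problem in the sense of~\cite{MSW}, and in fixed dimension
it takes linear time; see~\cite{QCP} for a survey.

\begin{lemma}[Amenta, Bern, and Eppstein~\cite{ABE}]\label{lem:qcp}
Fix $d$, and let $f_1,\dots,f_m:\R^d\to\R$ be continuous quasiconvex
functions with bounded sublevel sets.  Suppose that each can be
evaluated in constant time, and that for any constant number of them
the lexicographically first minimizer of their maximum can be found in
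constant time.  Then a minimizer of $\max_i f_i$ can be found in
$O(m)$ expected time.
\end{lemma}

Applied to all pairs of leaves, this lemma gives a quadratic time
bound.  We apply it to $E$ instead.

\begin{theorem}\label{thm:unconstrained}
For fixed $d$ and any set $V$ of $n$ points in $\R^d$, a center
$c\in\R^d$ minimizing $\Delta_c$ can be found in $O(n\log n)$ expected
time.
\end{theorem}

\begin{proof}
Construct $E$ in $O(n\log n)$ time.  By Lemma~\ref{lem:pairs}, the
function $x\mapsto\Delta_x$ is the maximum of the $O(n)$ functions
\[
  x\ \mapsto\ \frac{|ax|+|xb|}{|ab|},\qquad \{a,b\}\in E.
\]
Each is continuous and convex, and tends to infinity with $\|x\|$, so
its sublevel sets are convex and bounded.  Evaluating one of them, or
minimizing the maximum of a constant number of them, is an algebraic
problem of constant size.  Lemma~\ref{lem:qcp} therefore finds an
optimal center in $O(n)$ further expected time.
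\end{proof}

\section{The constrained optimization problem}
\label{sec:constrained}

In this last section $d=2$, and we minimize $\Delta_c$ over $c\in V$.
We construct $E$ and then run the elimination procedure of~\cite{EW}:
\begin{enumerate}
\item Start with the candidate set $C=V$.
\item Choose $c\in C$ uniformly at random and compute $\Delta_c$.
\item Remove from $C$ every point $p$ with $\Delta_p\ge\Delta_c$.
\item If $C$ is empty, output $c$; otherwise go back to step 2.
\end{enumerate}
Lemma~\ref{lem:pairs} reduces step 3 to testing points against $O(n)$
ellipses.  For this we use the standard bound on envelopes that comes
from Davenport--Schinzel sequences of order four.

\begin{lemma}[see Sharir and Agarwal~\cite{SA}]\label{lem:envelope}
Suppose that $m\ge2$ continuous functions are defined on a common
interval, that any two agree at no more than four points, and that
function values and points of agreement can be computed in constant
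time.  Then their pointwise minimum consists of $O(m\,2^{\alpha(m)})$
pieces, which can be listed in order in $O(m\,2^{\alpha(m)}\log m)$
time.  The same holds for their pointwise maximum.
\end{lemma}

\begin{lemma}\label{lem:filter}
Given $E$ and $\lambda\ge1$, all points $p\in V$ with
$\Delta_p<\lambda$ can be found in $O(n\,2^{\alpha(n)}\log n)$ time.
\end{lemma}

\begin{proof}
There are none if $\lambda=1$, so let $\lambda>1$.  By
Lemma~\ref{lem:pairs}, $\Delta_p<\lambda$ exactly when $p$ is strictly
inside each of the ellipses $\{z:|az|+|zb|=\lambda|ab|\}$ with
$\{a,b\}\in E$.  These ellipses have different pairs of foci, so they
are distinct, and any two meet in at most four points.

Let $I$ be the intersection of the projections of their interiors onto
the horizontal axis.  If $I$ is empty, no point qualifies.  Otherwise,
over the interval $I$, the ellipse of a pair $e\in E$ has a lower arc
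$g_e$ and an upper arc $h_e$.  A point $p=(x,y)$ qualifies if and only
if
\[
  x\in I \qquad\text{and}\qquad
  \max_{e\in E}g_e(x)<y<\min_{e\in E}h_e(x).
\]
Compute these two envelopes by Lemma~\ref{lem:envelope}, and test each
point of $V$ by binary search in $O(\log n)$ time.
\end{proof}

\begin{theorem}\label{thm:constrained}
For any set $V$ of $n$ points in the plane, a center $c\in V$
minimizing $\Delta_c$ can be found in $O(n\,2^{\alpha(n)}\log^2 n)$
expected time.
\end{theorem}

\begin{proof}
The values $\Delta_c$ decrease from round to round, so after each
round $C=\{p\in V:\Delta_p<\Delta_c\}$.  The output is therefore
optimal.

No candidate survives being chosen, and of any two candidates at most
one survives the choice of the other.  So a round leaves at most
$|C|/2$ candidates in expectation, and the probability that any remain
after $k$ rounds is at most $\min(1,n/2^k)$.  Summing over $k$ gives
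$O(\log n)$ rounds in expectation.  By Theorem~\ref{thm:evaluation}
and Lemma~\ref{lem:filter}, each round takes
$O(n\,2^{\alpha(n)}\log n)$ time.
\end{proof}

\end{document}
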